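\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\bc}{\vec c}
\newcommand{\eps}{\varepsilon}

\title{The Range of Exponents in Young's Inequality on the Sphere\\
and Sharp Entropy Inequalities for $k$ Marginals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all exponents for which the integral of $\prod_j f_j(v_j)$ over
$S^{N-1}$ is bounded by a constant times $\prod_j\|f_j\|_{p_j}$, and show
that the best constant is $1$ outside an explicit exceptional set. In
particular, for $k\le N-2$ functions, the exponent $2$ of Carlen, Lieb and
Loss can be lowered to $1+(k-1)/(N-1)$, and no further. The same number is
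the sharp constant in the subadditivity of the entropy for $k$ marginals.
The proof tests the Euler--Lagrange equations against the signs of the
derivatives of a maximizer. It applies to Dirichlet distributions, and also
yields sharp entropy inequalities on $\ell_s$ balls.
\end{abstract}

\section{Introduction}

Our starting point is the spherical Young inequality of Carlen, Lieb and Loss
\cite[Theorem 1]{CLL}. Let $\mu$ be the uniform probability measure on the
unit sphere $S^{N-1}\subset\R^N$, $N\ge3$. For a function $f$ on $[-1,1]$,
write $\|f\|_p$ for the norm of $f(v_1)$ in $L^p(\mu)$. Given
$1\le p_j\le\infty$, put $c_j=1/p_j$ and $\bc=(c_1,\dots,c_N)$. Let $D(\bc)$
be the least constant such that
\begin{equation}\label{young}
\int_{S^{N-1}}\prod_{j=1}^N f_j(v_j)\dd\mu\le D(\bc)\prod_{j=1}^N\|f_j\|_{p_j}
\end{equation}
for all non-negative measurable $f_j$. Constant functions show that
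$D(\bc)\ge1$. The theorem in \cite{CLL} treats the case
$p_1=\dots=p_N=p$: there, $D=1$ if $p\ge2$, and $D=\infty$ if $p<2$.

If the coordinates were independent, $p=1$ would do, so the exponent measures
their dependence. It is then natural to ask what exponent is needed for $k$
of the $N$ coordinates and, more generally, for which $\bc$ the inequality
holds.

The heat flow method of \cite{CLL} was extended by Barthe, Cordero-Erausquin
and Maurey \cite{BCM}, and by the same authors with Ledoux \cite{BCLM}. For
the present problem, \cite[Proposition 11]{BCLM} gives $D(\bc)=1$ when
\begin{equation}\label{old}
c_j+\max_{i\ne j}c_i\le1\qquad\hbox{for every }j .
\end{equation}
Caputo and Salez \cite{CS} reach the same condition by a curvature argument.
The pointwise criterion of \cite{BCLM} cannot give more, since the gradients
of $v_i$ and $v_j$ are parallel along the great circle $v_i^2+v_j^2=1$.

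One case outside \eqref{old} comes from convex geometry. Busemann's
intersection inequality \cite{Bu} implies that $D=1$ for two functions with
exponent $N/(N-1)$, as we recall in Section 3. Interpolation between this and
\eqref{old} gives no common exponent below $2$ for four or more functions.
Bramati \cite[Section 3]{Br2} lists the determination of the admissible
exponents as an open problem, even for functions of one coordinate on $S^2$;
for that case he refers to \cite[Section 6.3]{Br1}.

We show that the correct condition is obtained from \eqref{old} by
\emph{replacing the maximum with the average}. To state the result, call
$\bc$ \emph{exceptional} if, after reordering so that $c_1\ge\dots\ge c_N$,
\[
c_1-c_N>\sum_{j=2}^{N-1}(c_1-c_j).
\]
This never happens if the two largest $p_j$ are equal. The exceptional ratios
$(c_j/c_1)_{j\ge2}$, taken in all orders, fill a part of the cube
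$[0,1]^{N-1}$ of volume $1/(N-2)!$. Put
\[
q_k=1+\frac{k-1}{N-1}.
\]

\begin{mainthm}\label{T1}
Let $N\ge3$ and $\bc\in[0,1]^N$.

{\rm(a)} $D(\bc)$ is finite if and only if
\begin{equation}\label{new}
c_j+\frac1{N-1}\sum_{i\ne j}c_i\le1\qquad\hbox{for every }j .
\end{equation}
If \eqref{new} fails, the left side of \eqref{young} diverges for some
functions $f_j\in L^{p_j}$.

{\rm(b)} Suppose that \eqref{new} holds. If $\bc$ is not exceptional, or if
$N=3$, then $D(\bc)=1$.

{\rm(c)} In particular, for $2\le k\le N-2$,
\begin{equation}\label{kfun}
\int_{S^{N-1}}\prod_{j=1}^k f_j(v_j)\dd\mu\le\prod_{j=1}^k\|f_j\|_{q_k},
\end{equation}
and no smaller exponent works with any constant. If $3\le k\le N-2$ and
$0<\|f_j\|_{q_k}<\infty$, equality holds exactly when all the $f_j$ are
constant almost everywhere.
\end{mainthm}

Thus \eqref{kfun} is a scale of sharp inequalities running from Busemann's
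exponent $q_2=N/(N-1)$ to the exponent $q_N=2$ of \cite{CLL}. Under
\eqref{old}, at most one $p_j$ can be less than $2$. By contrast, for even
$N$, Theorem \ref{T1} gives $D=1$ with $p_j=8/5$ on half of the coordinates
and $p_j=8$ on the others.

One point is left open. For $N\ge4$ and $k=N-1$ we prove \eqref{kfun} with
the optimal exponent, but only with a finite constant, which we have not shown
to be $1$. This single case is the reason for excluding exceptional vectors in
(b). On the unit sphere of $\mathbb C^N$ the difficulty does not occur, and
\eqref{new} is necessary and sufficient for the inequality with constant $1$.

Theorem \ref{T1} has an equivalent form in terms of entropy. For a probability
density $F$ with respect to $\mu$, let $S(F)=\int F\ln F\dd\mu$. Let $F_j$,
the $j$th marginal, be the conditional expectation of $F$ given $v_j$. We
consider only densities with $S(F)<\infty$.

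\begin{mainthm}\label{T2}
For $2\le k\le N-2$ and every probability density $F$ on $S^{N-1}$,
\begin{equation}\label{kent}
\sum_{j=1}^kS(F_j)\le\Bigl(1+\frac{k-1}{N-1}\Bigr)S(F),
\end{equation}
and the constant cannot be lowered. More generally, for $\bc\in[0,1]^N$, the
quantity $\sum_jc_jS(F_j)-S(F)$ is bounded above if and only if \eqref{new}
holds. It is non-positive under the hypotheses of Theorem \ref{T1}{\rm(b)}.
\end{mainthm}

It was observed in \cite{CLL} that the constant $2$ for all $N$ marginals does
not approach the Gaussian value $1$ as $N\to\infty$, despite the equivalence
of ensembles. Theorem \ref{T2} shows how this discrepancy builds up. Each
additional coordinate costs exactly $1/(N-1)$, and the Gaussian constant is
recovered in the limit if and only if $k/N\to0$.

\begin{proof}[Proof of Theorem \ref{T2}]
We use the duality of Carlen and Cordero-Erausquin \cite{CC},
\begin{equation}\label{dual}
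\sup_F\Bigl\{\sum_jc_jS(F_j)-S(F)\Bigr\}=\ln D(\bc),
\end{equation}
whose short proof works on any probability space. Recall that $S(F)$ is the
supremum of $\int Fh-\ln\int e^h$ over bounded $h$. Let $h_j$ be bounded
functions of $v_j$, and put $h=\sum c_jh_j$. Then
\[
\sum_jc_j\int F_jh_j\le S(F)+\ln\int e^{h}
\le S(F)+\ln D(\bc)+\sum_jc_j\ln\int e^{h_j}.
\]
Optimizing over the $h_j$ shows that the supremum $K$ in \eqref{dual} is at
most $\ln D(\bc)$. Conversely, the choice $F=e^h/\int e^h$ gives
\[
\ln\int e^h=\sum_jc_j\int F_jh_j-S(F)\le K+\sum_jc_j\ln\int e^{h_j}.
\]
By truncation, functions of the form $e^{c_jh_j}$ suffice to compute $D(\bc)$,
so $\ln D(\bc)\le K$. All the assertions now follow from Theorem \ref{T1}.
\end{proof}

The method applies equally to the constraint $\sum_j|y_j|^s\le1$, where it
leaves no exceptional cases. Let $B_s^n\subset\R^n$ be the ball so defined.
Take densities, marginals and entropies with respect to its uniform
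probability measure $\lambda$. Let $A_jF(y)$ be the average of $F$ over the
chord through $y$ parallel to the $j$th axis, and put
$H_j(F)=\int F\ln(F/A_jF)\dd\lambda$.

\begin{mainthm}\label{T3}
Let $n\ge2$, $0<s<\infty$ and $\bc\in[0,1]^n$. The inequality
$\sum_jc_jS(F_j)\le S(F)$ holds for all probability densities on $B_s^n$ if
and only if
\begin{equation}\label{ballcond}
\sum_{i\ne j}(c_i+c_j-1)\le s(1-c_j)\qquad\hbox{for every }j.
\end{equation}
Moreover, all such densities satisfy
\begin{equation}\label{tens}
S(F)\le\Bigl(1+\frac{n-1}s\Bigr)\sum_{j=1}^nH_j(F),
\end{equation}
and the constant in \eqref{tens} cannot be lowered.
\end{mainthm}

Our proof uses no flow. We show instead that the Euler--Lagrange equations
have only constant solutions. This is a familiar strategy for entropy
inequalities; see for instance \cite{Ro}. The new ingredient is the identity
\eqref{key} below, in which the equations are tested against the \emph{signs}
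of the derivatives of the unknown functions. Section 2 carries this out on the
simplex. Sections 3 and 4 contain the proofs of Theorems \ref{T1} and
\ref{T3}. The trial functions that show optimality are collected in the
Appendix.

\section{Young's inequality on the simplex}

Fix $k\ge2$ and positive numbers $\alpha_0,\alpha_1,\dots,\alpha_k$ with sum
$\alpha$. In this section $i$ and $j$ always range over $\{1,\dots,k\}$; the
index $0$ is displayed separately. For $x\in\R^k$ put $x_0=1-\sum_jx_j$. The
Dirichlet distribution $\sigma$ is the probability measure proportional to
\[
x_0^{\alpha_0-1}\prod_jx_j^{\alpha_j-1}\dd x
\]
on the simplex $\{x_0>0,\dots,x_k>0\}$.

We use three standard facts. The law $\nu_j$ of $x_j$ is proportional to
$t^{\alpha_j-1}(1-t)^{\alpha-\alpha_j-1}\dd t$. The vector
$(x_i/(1-x_j))_{i\ne j}$ is independent of $x_j$, and is Dirichlet with the
remaining parameters. Finally, omitting some of the $x_j$ leaves a Dirichlet
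vector in which their parameters are added to $\alpha_0$.

For $c_j=1/p_j\in[0,1]$ and non-negative functions $\phi_j$ on $(0,1)$, we
study the inequality
\begin{equation}\label{dir}
\Lambda(\phi):=\int\prod_j\phi_j(x_j)\dd\sigma
\le\prod_j\|\phi_j\|_{L^{p_j}(\nu_j)}.
\end{equation}
Its validity is governed by the numbers
\[
\delta_j=\alpha_0(1-c_j)+\sum_{i\ne j}\alpha_i(1-c_i-c_j).
\]

\begin{theorem}\label{core}
Suppose that $\alpha_0\ge1$, and that $c_j\ge1/2$ and $\delta_j\ge0$ for every
$j$. Then \eqref{dir} holds. If $k\ge3$ and the norms are positive and finite,
equality holds only when every $\phi_j$ is constant almost everywhere.
\end{theorem}

When $k=2$, $\alpha_0=1$ and $\delta_1=\delta_2=0$, this is Bliss's inequality
\cite{Bl} in different variables.

Put $d_j=c_j-1/2$ and $a_j=\sum_{i\ne j}\alpha_i$. Under the hypotheses of the
theorem,
\begin{equation}\label{slack}
\alpha_0(1-c_j)=\delta_j+\sum_{i\ne j}\alpha_i(d_i+d_j)\ge a_jd_j .
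\end{equation}
In particular $c_j<1$, so that $1<p_j\le2$. Let $T_j(t)$ be the conditional
expectation under $\sigma$ of $\prod_{i\ne j}\phi_i(x_i)$ given $x_j=t$. Thus
$\Lambda(\phi)=\int\phi_jT_j\dd\nu_j$. The following lemma covers both the
Euler--Lagrange equations and a truncated version of them.

\begin{lemma}\label{rigid}
Assume the hypotheses of Theorem \ref{core}. Let $G$ be either the identity or
the function $G(z)=\min\{L,\max\{1,z\}\}$, where $L>1$. Suppose that
$0<\Lambda(\phi)<\infty$ and that, for some constants $\lambda_j>0$,
\begin{equation}\label{EL}
\phi_j=G\bigl((\lambda_jT_j)^{1/(p_j-1)}\bigr)\quad\hbox{a.e.},
\qquad j=1,\dots,k.
\end{equation}
If $k\ge3$, or if all the $\delta_j$ are positive, then every $\phi_j$ is
constant almost everywhere.
\end{lemma}

\begin{proof}
\emph{Step 1: (Regularity and a one-sided bound)}\quad
For a constant $C_j>0$ and $0<r<1$, we have $T_j(1-r)=C_jr^{-a_j}U_j(r)$, where
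\[
U_j(r)=\int_0^r(1-z/r)^{\alpha_0-1}\Psi_j(z)\dd z
\]
and $\Psi_j$ is the convolution of the functions
$\phi_i(y)y^{\alpha_i-1}1_{(0,1)}(y)$, $i\ne j$. Since $\alpha_0\ge1$, the
function $U_j$ is non-decreasing.

By \eqref{EL} and $\Lambda(\phi)<\infty$, $U_j$ is finite almost everywhere,
and hence everywhere on $(0,1)$. Since $\Lambda(\phi)>0$, it is positive near
$r=1$. By \eqref{EL}, every $\phi_i$ is therefore positive almost everywhere
near $0$, and this makes $U_j$ positive on all of $(0,1)$.

The finiteness of $U_j$ implies that $\Psi_j\in L^1(0,r)$ for each $r<1$. Now
$r^{\alpha_0-1}U_j(r)$ is a primitive of $\Psi_j$ if $\alpha_0=1$, and of
$(\alpha_0-1)\Psi_j*z_+^{\alpha_0-2}$ if $\alpha_0>1$. So $T_j$ is positive
and locally absolutely continuous on $(0,1)$. The same is true of $\phi_j$,
once we redefine it so that \eqref{EL} holds everywhere.

Let $u_j=\phi_j'/\phi_j$. In the truncated case, $u_j=0$ almost everywhere on
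the set where $\phi_j$ equals $1$ or $L$. The complement of this set is open,
and on it $\phi_j^{p_j-1}=\lambda_jT_j$. Hence, in both cases,
\begin{equation}\label{dEL}
T_j'/T_j=(p_j-1)u_j\qquad\hbox{a.e. on }\{u_j\ne0\}.
\end{equation}
Together with the monotonicity of $U_j$, this gives, for almost every $t$,
\begin{equation}\label{oneside}
(1-t)\frac{T_j'(t)}{T_j(t)}\le a_j,\qquad
(1-t)u_j(t)\le\frac{a_jc_j}{1-c_j}.
\end{equation}

\smallskip
\emph{Step 2: (Integrability)}\quad
Let $\E$ denote expectation for the probability measure
$\Lambda(\phi)^{-1}\prod_j\phi_j(x_j)\dd\sigma$. Inside expectations we write
$u_j$ for $u_j(x_j)$, and $\eps_j\in\{-1,0,1\}$ for its sign. Under this
measure, $x_j$ has a positive Lebesgue density $\rho_j$ proportional to
$\phi_jT_j\,t^{\alpha_j-1}(1-t)^{\alpha-\alpha_j-1}$. Put $w=t(1-t)\rho_j$. By
\eqref{oneside} and the identity $u=2u_+-|u|$,
\[
w'=\Bigl[t(1-t)\Bigl(u_j+\frac{T_j'}{T_j}\Bigr)+\alpha_j-\alpha t\Bigr]\rho_j
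\le\bigl[C-t(1-t)|u_j|\bigr]\rho_j .
\]
Thus $\int_{t_1}^{t_2}t(1-t)|u_j|\rho_j\dd t\le C+w(t_1)$ for $0<t_1<t_2<1$.
Since $\rho_j$ is integrable, $\liminf_{t\to0}w(t)=0$. Therefore
\begin{equation}\label{integ}
\E\bigl[x_j(1-x_j)|u_j|\bigr]<\infty .
\end{equation}

\smallskip
\emph{Step 3: (Two identities)}\quad
The number $T_j(1-r)$ is the mean of $\prod_{i\ne j}\phi_i(rY_i)$, where $Y$
is a Dirichlet vector whose law does not depend on $r$. Differentiating in $r$
gives
\[
\E\Bigl[\sum_{i\ne j}x_iu_i\Bigm|x_j\Bigr]=-(1-x_j)\frac{T_j'(x_j)}{T_j(x_j)}
\qquad\hbox{a.e.}
\]
To justify this, note that $x_ix_j|u_i|\le x_i(1-x_i)|u_i|$, and that
$t\phi_j(t)$ is bounded below on compact subsets of $(0,1)$. So by
\eqref{integ} the differentiated integrand is jointly integrable in $Y$ and
$r$, for $r$ in any compact subinterval of $(0,1)$, and Fubini's theorem
applies. Multiplying by $c_j\eps_jx_j$ and using \eqref{dEL}, we obtain
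\begin{equation}\label{A}
\E\Bigl[c_j\eps_jx_j\sum_{i\ne j}x_iu_i+(1-c_j)x_j(1-x_j)|u_j|\Bigr]=0 .
\end{equation}

The second identity comes from moving mass between $x_i$ and $x_0$. Fix
$i\ne j$, and condition on all of $x_1,\dots,x_k$ except $x_i$. This fixes
$z=x_i+x_0$, and $z\le1-x_j<1$. The conditional density $\pi$ of $x_i$ is
proportional to $\phi_i(t)t^{\alpha_i-1}(z-t)^{\alpha_0-1}$ on $(0,z)$. The
function $W=t(z-t)\pi$ satisfies
\[
W'=\beta\pi,\qquad\beta(t)=t(z-t)u_i(t)+\alpha_i(z-t)-\alpha_0t .
\]
By \eqref{oneside}, $\beta\le Cz$. Also, $W(t)\to0$ as $t\to z$, because
$\phi_i$ is continuous at $z$, and $\liminf_{t\to0}W(t)=0$, because $\pi$ is
integrable. Monotone convergence, applied to $Cz-\beta$, gives
$\int\beta\pi=0$. Hence $\int|\beta|\pi\le2C(1-x_j)$. In view of
\eqref{integ}, we may multiply by $x_j|u_j|$ and take expectations:
\begin{equation}\label{B}
\E\Bigl[x_j|u_j|\bigl(x_0x_iu_i+\alpha_ix_0-\alpha_0x_i\bigr)\Bigr]=0,
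\qquad i\ne j.
\end{equation}

\smallskip
\emph{Step 4: (A sum of non-negative terms)}\quad
Fix $j$. Multiply \eqref{A} by $\alpha_0$, and for each $i\ne j$ subtract
$d_i+d_j$ times \eqref{B}. Expand $1-x_j=x_0+\sum_{i\ne j}x_i$. By the
equality in \eqref{slack}, the coefficient of $x_0x_j|u_j|$ is $\delta_j$. The
coefficient of $x_ix_j|u_j|$ is $\alpha_0(1-c_j+d_i+d_j)=\alpha_0c_i$. The
integrand is therefore
\[
\delta_jx_0x_j|u_j|+\sum_{i\ne j}x_ix_j\eps_j
\bigl[\alpha_0c_ju_i+\alpha_0c_iu_j-(d_i+d_j)x_0u_iu_j\bigr].
\]
The point is that the bracket is \emph{symmetric} in $i$ and $j$. It equals
$b_ju_i+b_iu_j$, where
\[
b_j=\alpha_0c_j-d_jx_0u_j .
\]
Summing over $j$, we arrive at
\begin{equation}\label{key}
\E\Bigl[\sum_j\delta_jx_0x_j|u_j|
+\sum_{i<j}x_ix_j(\eps_i+\eps_j)(b_ju_i+b_iu_j)\Bigr]=0 .
\end{equation}

We claim that $b_j>0$ almost surely. This is clear where $d_ju_j\le0$.
Elsewhere, by \eqref{oneside} and \eqref{slack},
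\[
d_jx_0u_j<d_j(1-x_j)u_j\le\frac{a_jd_jc_j}{1-c_j}\le\alpha_0c_j .
\]
Now, if $\eps_i+\eps_j>0$, then $u_i$ and $u_j$ are non-negative and not both
zero, so $b_ju_i+b_iu_j>0$. Likewise, this quantity is negative if
$\eps_i+\eps_j<0$. Thus every term in \eqref{key} is non-negative, and so each
vanishes almost surely.

If all $\delta_j>0$, the first sum shows that $u_j=0$ almost surely. In any
case, the second sum shows that $\eps_i+\eps_j=0$ almost surely for all
$i\ne j$. When $k\ge3$, this forces every $\eps_j$ to vanish; the same
observation about three signs settles the cases of equality in \cite{CLL}.
Since $\rho_j>0$, we conclude in both situations that $\phi_j'=0$ almost
everywhere on $(0,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
Suppose first that all $\delta_j>0$. Fix $L>1$, and maximize
\[
J(\phi)=\Lambda(\phi)\Big/\prod_j\|\phi_j\|_{L^{p_j}(\nu_j)}
\]
subject to $1\le\phi_j\le L$. A maximizing sequence has a subsequence along
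which each $\phi_j$ converges weak$^*$ in $L^\infty(0,1)$. The tensor products
then converge weak$^*$ in $L^\infty((0,1)^k)$, as one sees by testing against
product functions. Since $\sigma$ has a Lebesgue density, $\Lambda$ converges.
The norms are weakly lower semicontinuous, so the limit $\phi$ is a maximizer.

Put $\lambda_j=\|\phi_j\|_{L^{p_j}(\nu_j)}^{p_j}/\Lambda(\phi)$. Moving
$\phi_j$ towards any $\psi$ with $1\le\psi\le L$ gives
\[
\int(\psi-\phi_j)\bigl(\lambda_jT_j-\phi_j^{p_j-1}\bigr)\dd\nu_j\le0 .
\]
Hence, almost everywhere, $\phi_j=L$ where the second factor is positive, and
$\phi_j=1$ where it is negative. This is \eqref{EL} with the truncated $G$. By
Lemma \ref{rigid} the maximizer is constant, so $J\le1$ on our class.

In general, replace $c_j$ by $1/2+\theta d_j$ with $0<\theta<1$. This replaces
$\delta_j$ by $(1-\theta)\alpha_0/2+\theta\delta_j>0$, and we may let
$\theta\to1$. By homogeneity, \eqref{dir} now holds for all functions bounded
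above and away from zero. For arbitrary $\phi_j$, apply it to
$\min\{\phi_j,M\}+\eta$, and let $\eta\to0$ and then $M\to\infty$.

Finally, suppose that equality holds. By \eqref{dir} and duality,
$T_j\in L^{p_j'}(\nu_j)$, and there is equality in H\"older's inequality for
$\int\phi_jT_j\dd\nu_j$. Hence \eqref{EL} holds with $G$ the identity. For
$k\ge3$, Lemma \ref{rigid} shows that the $\phi_j$ are constant.
\end{proof}

When no single parameter dominates, the hypothesis $c_j\ge1/2$ can be removed.

\begin{theorem}\label{dirall}
Suppose that $\alpha_0\ge1$, and that $\alpha_j\le\alpha/2$ for
$j=1,\dots,k$. Then \eqref{dir} holds for all non-negative $\phi_j$ if and
only if $\delta_j\ge0$ for every $j$.
\end{theorem}

\begin{proof}
Necessity is shown in the Appendix. For sufficiency, note that \eqref{dir}
says that $\int\prod_jg_j(x_j)^{c_j}\dd\sigma\le1$ whenever $g_j\ge0$ and
$\int g_j\dd\nu_j=1$. By H\"older's inequality, the vectors $\bc$ with this
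property form a convex set. The conditions $c_j\ge0$, $\delta_j\ge0$ imply
$c_j\le1$, so they define a compact polytope, and it is enough to treat its
vertices.

Let $\bc$ be a vertex, and let $A=\{j:c_j>0\}$. The case $|A|\le1$ is trivial,
so assume $|A|\ge2$. For $j\notin A$ we have $\delta_j\ge\alpha_0>0$. At least
$k$ constraints are active at a vertex, so $\delta_j=0$ for all $j\in A$. This
can be written as
\[
(\alpha-2\alpha_j)d_j=\tau\quad(j\in A),\qquad
\hbox{where}\quad\tau=\frac{\alpha_0}2-\sum_{i=1}^k\alpha_id_i .
\]
Suppose that $d_j<0$ for some $j\in A$. Then $\tau\le0$. No other $i\in A$ has
$\alpha_i=\alpha/2$, for that would give $\tau=0$ and $\alpha_j<\alpha/2$, and
so $d_j=0$. Hence $d_i\le0$ for all $i\in A$. Since $d_i=-1/2$ outside $A$, we
get $\tau>0$, a contradiction.

Thus $c_j\ge1/2$ on $A$. Absorbing the other coordinates into $x_0$ does not
change $\delta_j$ for $j\in A$, and Theorem \ref{core} applies to
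$(x_j)_{j\in A}$.
\end{proof}

\section{Proof of the inequalities on the sphere}

Two more lemmas are needed. The first reduces general exponents to those in
\eqref{kfun}. Write $1_A\in\R^N$ for the indicator vector of a non-empty set
$A\subset\{1,\dots,N\}$.

\begin{lemma}\label{decomp}
If $\bc$ satisfies \eqref{new}, then
\[
\bc=\sum_A\theta_A\frac{1_A}{q_{|A|}},\qquad\theta_A\ge0,\qquad
\sum_A\theta_A\le1 .
\]
If, in addition, $\bc$ is not exceptional, one can take $\theta_A=0$ whenever
$|A|=N-1$.
\end{lemma}

\begin{proof}
We may assume that $c_1=\max_jc_j>0$. Put $y_j=1-c_j/c_1$. Let $B$ be any
random subset of $\{2,\dots,N\}$ with $\mathbb P(j\in B)=y_j$, and let
$\theta_A=c_1q_{|A|}\,\mathbb P(B^c=A)$. The representation of $\bc$ is then
immediate. Since $q_k=(N-2+k)/(N-1)$, and the mean of $c_1|B^c|$ is
$\sum_jc_j$,
\[
\sum_A\theta_A=\frac{(N-2)c_1+\sum_jc_j}{N-1}\le1 .
\]

If $\bc$ is not exceptional, then $2\max_jy_j\le Y:=\sum_jy_j$, and we must
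arrange that $|B|\ne1$. If $Y=0$, take $B$ empty. Otherwise we use systematic
sampling \cite{Ma}. Let $\ell=\min\{1,Y/2\}$, and lay half-open arcs of lengths
$y_2,\dots,y_N$ end to end around a circle of length $\ell$. No arc overlaps
itself, since $y_j\le\ell$. Every point lies in at least two arcs, since
$Y\ge2\ell$. With probability $1-\ell$, let $B$ be empty. With probability
$\ell$, choose a uniform point on the circle, and let $B$ index the arcs that
contain it. Then $\mathbb P(j\in B)=y_j$, as required.
\end{proof}

The second lemma deals with $N-1$ functions. Here $\alpha_0=1/2$, and the
bound \eqref{oneside} is not available.

\begin{lemma}\label{last}
For $k=N-1$, inequality \eqref{kfun} holds with the right side multiplied by a
finite constant depending only on $N$.
\end{lemma}

\begin{proof}
Put $n=N-1$ and $p=q_{N-1}=(2n-1)/n$, so that $3/2\le p<2$. Replacing each
$f_j$ by its even part preserves the integral and does not increase the norms,
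so we assume that the $f_j$ are even. Below, $C$ depends only on $N$.

Let $\Omega_i$ be the part of the sphere on which $|v_i|$ is the largest of
the $|v_j|$. There, $v_i^2\ge1/N$ and $v_j^2\le1/2$ for $j\ne i$. On each of
the two halves of $\Omega_i$, the variables $(v_j)_{j\ne i}$ are coordinates
in which $\mu$ is comparable to Lebesgue measure. Also, the density of a
single coordinate is bounded below on $\{t^2\le1/2\}$. So the integral over
$\Omega_N$ is at most $C\prod_j\|f_j\|_1$.

On $\Omega_i$ with $i<N$, the factor $f_i(v_i)$ is a radial function of the
other $n$ coordinates. It therefore suffices to prove, for non-negative $g$
and even non-negative $g_j$, that
\begin{equation}\label{eucl}
\int_{\R^n}g(|y|)\prod_{j=1}^{n-1}g_j(y_j)\dd y\le
C\Bigl(\int_0^\infty g(\rho)^p\rho^{n-1}\dd\rho\Bigr)^{1/p}
\prod_{j=1}^{n-1}\|g_j\|_{L^p(\R)} .
\end{equation}

We first claim that the shell $1\le|y|\le2$ contributes at most
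\begin{equation}\label{shell}
C\|g\|_{L^{3/2}[1,2]}\prod_{j=1}^{n-1}\|g_j\|_{L^{4/3}[0,2]} .
\end{equation}
At each point of the shell, $y_i^2\ge1/n$ for some $i$. Where this holds for
$i=n$, use $|y|$ as a variable in place of $y_n$. The Jacobian is bounded, and
we obtain \eqref{shell} even with $L^1$ norms. Where it holds for some $i<n$,
fix the $y_j$ with $j\ne i,n$, and let $b$ be the sum of their squares. In the
variables $z=|y|^2$ and $t=y_i^2$, the integral of $g(|y|)g_i(y_i)$ over
$(y_i,y_n)$ is at most
\[
C\int_1^4\int_{1/n}^4g(\sqrt z)\,g_i(\sqrt t)\,K(z-t-b)\dd t\dd z,
\qquad K(x)=x^{-1/2}1_{(0,4)}(x).
\]
Since $K\in L^{12/7}(\R)$ and $\frac23+\frac34+\frac7{12}=2$, Young's
convolution inequality bounds this by
$C\|g\|_{L^{3/2}[1,2]}\|g_i\|_{L^{4/3}[0,2]}$, uniformly in $b$. Integrating
over the remaining variables proves \eqref{shell}.

Now rescale, using $p\ge3/2$ and $n=n/p+(n-1)/p$. For $m\in\mathbb Z$, the
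shell $2^m\le|y|\le2^{m+1}$ contributes at most $CM_m\prod_jM_{j,m}$, where
\[
M_m=2^{mn/p}\|g(2^m\cdot)\|_{L^p[1,2]},\qquad
M_{j,m}=2^{m/p}\|g_j(2^m\cdot)\|_{L^{4/3}[0,2]} .
\]
Clearly $\sum_mM_m^p\le C\int g^p\rho^{n-1}\dd\rho$. By Hardy's inequality
with exponent $3p/4>1$,
\[
\sum_mM_{j,m}^p\le C\int_0^\infty\Bigl(\frac1t\int_0^tg_j^{4/3}\Bigr)^{3p/4}\dd t
\le C\|g_j\|_{L^p(\R)}^p .
\]
We thus have $n$ sequences in $\ell^p\subset\ell^n$, and H\"older's inequality
gives \eqref{eucl}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The necessity of \eqref{new}, with a divergent integral when it fails, is
shown in the Appendix. It includes the optimality of $q_k$.

Let $2\le k\le N-2$. The vector $(v_1^2,\dots,v_k^2)$ is Dirichlet with
$\alpha_j=1/2$ and $\alpha_0=(N-k)/2\ge1$. With $c_j=1/q_k\ge1/2$, we have
\[
2\delta_j=(N-1)-\frac{N+k-2}{q_k}=0 .
\]
Put $\phi_j(t)=\frac12\bigl(f_j(\sqrt t)+f_j(-\sqrt t)\bigr)$. Since $\mu$ is
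invariant under changes of sign, the left side of \eqref{kfun} is
$\Lambda(\phi)$. Moreover $\|\phi_j\|_{L^{q_k}(\nu_j)}\le\|f_j\|_{q_k}$, with
equality for finite norms only if $f_j$ is even. So Theorem \ref{core} gives
(c), including the cases of equality.

Let $D_k$ be the best constant in \eqref{kfun}, for $1\le k\le N$. Trivially
$D_1=1$, and we have just shown that $D_k=1$ for $2\le k\le N-2$. By Lemma
\ref{last}, $D_{N-1}<\infty$, and by \cite[Theorem 1]{CLL}, $D_N=1$.

Suppose that $\bc$ satisfies \eqref{new}, and normalize $\|f_j\|_{p_j}=1$.
Factors with $p_j=\infty$ are at most $1$ and may be dropped. Lemma
\ref{decomp} and H\"older's inequality give
\[
\int\prod_jf_j\dd\mu\le
\int\prod_A\Bigl(\prod_{j\in A}f_j^{p_j/q_{|A|}}\Bigr)^{\theta_A}\dd\mu
\le\prod_AD_{|A|}^{\theta_A},
\]
the products being over the sets with $\theta_A>0$. The right side is finite,
and it equals $1$ if $\bc$ is not exceptional.

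It remains to see that $D_2=1$ when $N=3$. Let $Rg(u)$ be the average of $g$
over $S^{N-1}\cap u^\perp$. The functional form of Busemann's inequality
\cite{Bu}, for which see \cite[Section 3]{Ru}, is
\[
\|Rg\|_{L^N(\mu)}\le\|g\|_{L^{N/(N-1)}(\mu)} .
\]
Realize $v$ as the first row of a Haar distributed orthogonal matrix. Given
the first column $u$, the second column is uniform on $S^{N-1}\cap u^\perp$.
Hence, with $g(w)=f_2(w_1)$,
\[
\int f_1(v_1)f_2(v_2)\dd\mu=\int f_1(u_1)Rg(u)\dd\mu(u)
\le\|f_1\|_{q_2}\|f_2\|_{q_2}.\qedhere
\]
\end{proof}

The restriction $k\ge3$ in the statement about equality is needed. Centered
ellipsoids give equality in Busemann's inequality, and ellipsoids of
revolution provide non-constant optimizers when $k=2$.

The same proof applies to functions of the complex coordinates on the unit
sphere of $\mathbb C^N$, with an average over phases in place of the average
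over signs. Now $\alpha_j=1$ and $\alpha_0=N-k$, so Theorem \ref{core} covers
$k=N-1$ as well. For $k=N$ one uses the result of \cite{BCM} that the exponent
$2$, with constant $1$, is valid for functions of the projections onto
mutually orthogonal subspaces. Thus, on the complex sphere, the best constant
is $1$ when \eqref{new} holds, and by the Appendix it is infinite otherwise.

\section{The entropy inequalities on the ball}

\begin{proof}[Proof of Theorem \ref{T3}]
Under $\lambda$, the vector $(|y_1|^s,\dots,|y_n|^s)$ is Dirichlet with
$\alpha_j=1/s$ and $\alpha_0=1$. Since $n\ge2$, we have
$\alpha_j\le\alpha/2$, and \eqref{ballcond} is the condition $\delta_j\ge0$.
As on the sphere, it suffices to consider even functions of the $y_j$. The
first assertion thus follows from Theorem \ref{dirall} and the duality
\eqref{dual}. With equal weights, it reads
\begin{equation}\label{ballsub}
\sum_{j=1}^nS(F_j)\le\Bigl(1+\frac{n-1}{n-1+s}\Bigr)S(F).
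\end{equation}

We deduce \eqref{tens} by an induction on the dimension, of the kind used in
\cite{CCL} for the variance and in \cite{BC} for the entropy. Let
$K_n=(n-1+s)/s$. For $n=1$, \eqref{tens} is an identity. For $n\ge2$, a slice
of $B_s^n$ on which $y_j$ is fixed is a dilate of $B_s^{n-1}$. Apply the
induction hypothesis to the density $F/F_j$ on each slice, and integrate
against $F_j$. This gives
\[
S(F)-S(F_j)\le K_{n-1}\sum_{i\ne j}H_i(F).
\]
Summing over $j$ and using \eqref{ballsub}, we find
\[
(n-1)\frac{K_{n-1}}{K_n}S(F)\le nS(F)-\sum_jS(F_j)
\le(n-1)K_{n-1}\sum_iH_i(F),
\]
which is \eqref{tens}. The optimality of $K_n$ is shown in the Appendix.
\end{proof}

\section*{Appendix}

We first show that the conditions $\delta_j\ge0$ are necessary. The trial
functions are those of \cite[Appendix]{CLL}, adapted to unequal exponents. We
use the notation of Section 2, but allow $\alpha_0=0$, meaning that $x_0$
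vanishes identically. This includes the sphere, for which $k=N$, $x_j=v_j^2$
and $\alpha_j=1/2$, and for which the conditions $\delta_j\ge0$ are
\eqref{new}.

Suppose that $\delta_j<0$. For $0<\theta<1$, let
\[
\phi_j(t)=(1-t)^{-\theta c_j(\alpha-\alpha_j)},\qquad
\phi_i(t)=t^{-\theta c_i\alpha_i}\quad(i\ne j).
\]
The formula for $\nu_i$ shows that $\phi_i\in L^{p_i}(\nu_i)$ for every $i$,
including $i=j$. Since $x_i\le1-x_j$ for $i\ne j$,
\[
\prod_{i=1}^k\phi_i(x_i)\ge(1-x_j)^{-\theta(\alpha-\alpha_j-\delta_j)} .
\]
The right side fails to be integrable once
$\theta(\alpha-\alpha_j-\delta_j)\ge\alpha-\alpha_j$, and this holds for
$\theta$ close to $1$.

Next we show that $K_n$ is optimal in \eqref{tens}. Let $F$ be the normalized
indicator function of the set $Q=\{y\in B_s^n:1-|y_1|^s<\eta\}$, with $\eta$
small. The variable $1-|y_1|^s$ has the beta distribution with parameters
$K_n$ and $1/s$, so
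\[
S(F)=-\ln\lambda(Q)=K_n\ln(1/\eta)+O(1).
\]
Since $F$ depends only on $y_1$, we have $H_j(F)=0$ for $j\ge2$.

Put $z=\sum_{j\ge2}|y_j|^s$. For $y\in Q$, the fraction of the chord through
$y$ in the first direction that lies in $Q$ is
$1-\bigl((1-\eta)/(1-z)\bigr)^{1/s}$. This is comparable to $\eta-z$. On $Q$,
we have $\eta\ge\eta-z\ge\eta(1-Z)$, where $Z=z/(1-|y_1|^s)$. The variable $Z$
has a fixed beta distribution and is independent of $y_1$. Hence
$H_1(F)=\ln(1/\eta)+O(1)$, and $S(F)/\sum_jH_j(F)\to K_n$ as $\eta\to0$.

\renewcommand{\refname}{Bibliography}
\begin{thebibliography}{99}

\bibitem{BCLM} F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey:
``Correlation and Brascamp--Lieb inequalities for Markov semigroups'',
Int. Math. Res. Not. 2011, 2177--2216; arXiv:0907.2858.

\bibitem{BCM} F. Barthe, D. Cordero-Erausquin and B. Maurey:
``Entropy of spherical marginals and related inequalities'',
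J. Math. Pures Appl. {\bf 86}, 89--99 (2006).

\bibitem{Bl} G. A. Bliss: ``An integral inequality'',
J. London Math. Soc. {\bf 5}, 40--46 (1930).

\bibitem{Br1} R. Bramati: ``Brascamp--Lieb inequalities on compact homogeneous
spaces'', Anal. Geom. Metr. Spaces {\bf 7}, 130--157 (2019).

\bibitem{Br2} R. Bramati: ``A family of sharp inequalities on real spheres'',
arXiv:1910.06780.

\bibitem{BC} A. Bristiel and P. Caputo: ``Entropy inequalities for random walks
and permutations'', Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 60},
54--81 (2024).

\bibitem{Bu} H. Busemann: ``Volume in terms of concurrent cross-sections'',
Pacific J. Math. {\bf 3}, 1--12 (1953).

\bibitem{CS} P. Caputo and J. Salez: ``Entropy factorization via curvature'',
arXiv:2407.13457.

\bibitem{CCL} E. A. Carlen, M. C. Carvalho and M. Loss: ``Determination of the
spectral gap for Kac's master equation and related stochastic evolution'',
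Acta Math. {\bf 191}, 1--54 (2003).

\bibitem{CC} E. A. Carlen and D. Cordero-Erausquin: ``Subadditivity of the
entropy and its relation to Brascamp--Lieb type inequalities'',
Geom. Funct. Anal. {\bf 19}, 373--405 (2009).

\bibitem{CLL} E. A. Carlen, E. H. Lieb and M. Loss: ``A sharp analog of Young's
inequality on $S^N$ and related entropy inequalities'',
J. Geom. Anal. {\bf 14}, 487--520 (2004); arXiv:math/0408030.

\bibitem{Ma} W. G. Madow: ``On the theory of systematic sampling, II'',
Ann. Math. Statist. {\bf 20}, 333--354 (1949).

\bibitem{Ro} O. S. Rothaus: ``Diffusion on compact Riemannian manifolds and
logarithmic Sobolev inequalities'', J. Funct. Anal. {\bf 42}, 102--109 (1981).

\bibitem{Ru} B. Rubin: ``Norm estimates for $k$-plane transforms and geometric
inequalities'', arXiv:1801.00186.

\end{thebibliography}
\end{document}
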